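\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\law}{\overset{\rm law}{\longrightarrow}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf Limit laws for the windings of planar fractional Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $B$ be a planar fractional Brownian motion of Hurst parameter $H\neq\frac12$. We find the
counterparts for $B$ of the winding theorems of Spitzer and B\'elisle. If $H>\frac12$, the angle wound
around the origin up to time $t$ is of order $\sqrt{\log t}$ and is asymptotically Gaussian. If
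$H<\frac12$, the angle wound by the walk $B_1,\ldots,B_n$ is of order $n^{1/2-H}$ and is asymptotically
mixed Gaussian, with a conditional variance proportional to the local time of $B$. The constants are
explicit in both cases, and we also treat the joint windings around several points.}

\section{Introduction}

Let $B$ be, for the moment, a planar Brownian motion issued from the origin, and identify $\R^2$ with
$\mathbb{C}$. There are two classical ways to count the turns of $B$ around $0$. One may follow a
continuous determination of $\arg B_s$ and denote by $\theta_t$ its increment over $[1,t]$. One may also
observe $B$ at integer times only, and consider the angle wound by the polygonal line $B_1,\ldots,B_n$:
\begin{equation}\label{Theta}
\Theta_n=\sum_{k=1}^{n-1}\Arg\frac{B_{k+1}}{B_k},\qquad \Arg\in(-\pi,\pi].
\end{equation}
The behavior of these two angles is well understood:
\begin{itemize}
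\item as $t\to\infty$, $2\theta_t/\log t$ converges in law to the standard Cauchy distribution, see
Spitzer \cite{Spi};
\item as $n\to\infty$, $2\Theta_n/\log n$ converges in law to the distribution with density
$1/(2\cosh(\pi x/2))$, see B\'elisle \cite{Bel}.
\end{itemize}
The joint windings around several points were described by Pitman and Yor \cite{PY}.

From now on, $B=(X,Y)$, where $X$ and $Y$ are independent fractional Brownian motions of Hurst parameter
$H\neq\frac12$, and we ask what becomes of these two laws. Neither the Markov property nor conformal
invariance is available any longer. When $H>\frac12$, the process does not hit a given point, so both
$\theta_t$ and $\Theta_n$ make sense. When $H<\frac12$, it returns to the origin, and only $\Theta_n$
does. The study of $\theta_t$ for $H>\frac12$ was begun in 2006 by Baudoin and Nualart \cite{BN}, who
obtained a skew-product representation of $B$ and drew from it some asymptotic properties. As far as we
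know, the limit law of the windings has not been determined for any $H\neq\frac12$.

We determine it for all such $H$. With $G\sim\mathcal N(0,1)$ independent of $B$, Theorems \ref{th1} and
\ref{th2} contain the following convergences:
\begin{itemize}
\item if $\frac12<H<1$ then
\begin{equation}\label{res1}
\frac{\theta_t}{\sqrt{\log t}}\law\sigma_HG\quad\mbox{and}\quad
\frac{\Theta_n}{\sqrt{\log n}}\law\sigma_HG,\qquad
\sigma_H^2=2\int_0^\infty\frac{r'(s)^2}{1-r(s)^2}\,ds,
\end{equation}
where $r(s)=\cosh(Hs)-\frac12\big(2\sinh\frac{|s|}2\big)^{2H}$;
\item if $0<H<\frac12$ then
\begin{equation}\label{res2}
n^{H-\frac12}\,\Theta_n\law\kappa_H\sqrt{L(0)}\,G,
\end{equation}
where $L(0)$ is the local time of $B$ at the origin on $[0,1]$, and $\kappa_H>0$ is given by the series
(\ref{kappa}).
\end{itemize}
Thus the Brownian case is isolated: the normalization $\log t$ occurs for no other value of $H$. Observe
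also that nothing happens at $H=\frac14$, although the L\'evy areas of the polygonal approximations of
$B$ cease to converge there \cite{CQ}.

The closest earlier results concern smoother processes. Le Doussal, Etzioni and Horovitz \cite{LEH}
derived, in the physics literature, a formula for the variance of the winding of a smooth isotropic
Gaussian process, and discussed its consequences for fractional Brownian motion. The integral in
(\ref{res1}) is their diffusion coefficient. Central limit theorems for stationary Gaussian processes
were proved by Buckley and Feldheim \cite{BF} for differentiable paths, and by Aza\"is, Dalmao and Le\'on
\cite{ADL}, who count crossings of an axis, when one coordinate is differentiable. Neither coordinate is
differentiable here. Limits of the type (\ref{res2}) are known for diffusions \cite{Jac} and, if $H$ is
not too small, for functionals $\int_0^tf(B_s)ds$ with $f$ integrable and of integral zero
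\cite{HNX,JNNP}. These results do not cover (\ref{Theta}), whose summand depends on the increment of $B$
and decays only like $1/|B_k|$.

We view the limit in (\ref{res2}) as a product of two independent factors, as in the work of Es-Sebaiy and Nourdin \cite{EN} on the estimation of the
parameter of an $\alpha$-fractional bridge. After rewriting their statistic with a pathwise chain rule,
they separate a factor that converges almost surely from a Wiener integral whose integrand concentrates
at the terminal time of the bridge. This integral becomes uncorrelated with $B$, and a density argument
shows that it becomes independent of every functional of $B$, in particular of the first factor
\cite[Lemma 7]{EN}. In the proof of (\ref{res2}), the terminal time corresponds to the random set of times at
which $B$ visits the origin, and the convergent factor to the local time. The main work is to bring the
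winding into a form to which a similar argument applies. We do so by cutting the polygonal line into small loops and by
exploiting a reflection symmetry; unlike \cite{EN}, we then use martingales of the underlying Brownian
motion. To prove (\ref{res1}), we use a pathwise chain rule that turns $\theta_t$ into the integral
$\frac\pi2\int\sgn X\,d\sgn Y$, up to a bounded term. The two signs are $\frac H2$-H\"older in $L^2$, so
the condition $H>\frac12$ is the condition $\frac H2>\frac14$ for the existence of their L\'evy area.

Section 2 gathers the known facts that we use. Our two theorems are stated and proved in Section 3.

\section{Basic notions for planar fractional Brownian motion}

The processes $X$ and $Y$ are independent, continuous, centered and Gaussian, with covariance
$\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. Hence $B$ is $H$-selfsimilar, has stationary increments, and its law
is invariant under the orthogonal group. The sequence $(Y_{k+1}-Y_k)$ has covariance
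\[
\rho(\ell)=\tfrac12\big(|\ell+1|^{2H}+|\ell-1|^{2H}-2|\ell|^{2H}\big)=O(|\ell|^{2H-2}).
\]
Its spectral density is a positive multiple of
$|1-e^{ix}|^2\sum_{j\in\mathbb Z}|x+2\pi j|^{-1-2H}$, and is therefore at least $c|1-e^{ix}|^2$. Here and
below, $c$ is a positive finite constant that may change from line to line.

\subsection{Winding angles}

The winding angle around $z$ of a continuous path $\Gamma$ avoiding $z$ is the increment of a continuous
determination of $\arg(\Gamma-z)$. If $H>\frac12$ and $z$ is fixed, then almost surely $B_t\ne z$ for all
$t>0$. Indeed, fix $0<a<b$ and $\gamma\in(\frac12,H)$. By H\"older continuity, a visit to $z$ during
$[a,b]$ forces, for all large $n$, that $|B_{k/n}-z|\le n^{-\gamma}$ for some $k/n\in[a,b]$, and this
event has probability $O(n^{1-2\gamma})$.

The winding angle around $0$ of the closed polygon with vertices $z_0,\ldots,z_m$ is
\[
\Phi_m(z_0,\ldots,z_m)=\sum_{k=0}^{m-1}\Arg\frac{z_{k+1}}{z_k}-\Arg\frac{z_m}{z_0}.
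\]
We set $\Phi_m=0$ if the polygon passes through $0$. The function $\Phi_m$ is bounded, and vanishes
unless $|z_0|\le\max_k|z_k-z_0|$. It is invariant under dilations and rotations, and changes sign under
the reflection in any line through $0$. If none of the segments involved contains $0$, then
\begin{equation}\label{loops}
\Phi_{mN}(z_0,\ldots,z_{mN})=\sum_{k=0}^{N-1}\Phi_m(z_{km},z_{km+1},\ldots,z_{(k+1)m})
+\Phi_N(z_0,z_m,\ldots,z_{mN}).
\end{equation}

\subsection{Lamperti transform and Breuer--Major theorem}\label{lamperti}

The process $(e^{-Hs}B_{e^s})_{s\in\R}$ is stationary, and each of its coordinates has the covariance $r$
defined after (\ref{res1}). It is Gaussian and $r(s)\to0$ as $s\to\infty$. Consequently the scaling
$S:B\mapsto(e^{-H}B_{et})_{t\ge0}$ preserves the law of $B$ and is ergodic.

We shall use the following version of the Breuer--Major theorem, due to Arcones \cite[Theorem 4]{Arc}.
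Let $(U_k)_{k\in\mathbb Z}$ be a centered stationary Gaussian sequence in $\R^d$ such that
$\sum_k|E[U_0^iU_k^j]|<\infty$ for all $i,j$. If $f(U_0)$ is centered and square integrable, then
\begin{equation}\label{BM}
\frac1{\sqrt N}\sum_{k=0}^{N-1}f(U_k)\law\mathcal N\Big(0,\sum_{\ell\in\mathbb Z}E[f(U_0)f(U_\ell)]\Big).
\end{equation}

\subsection{Moving average representation and translations}\label{shift}

Let $W$ be the canonical two-sided planar Brownian motion on $(\Omega,\F,P)$, and let $\F_t$ be generated
by its increments before time $t$. By \cite{MvN}, we may take
\begin{equation}\label{mvn}
B_t=c_H\int_\R\big((t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\big)dW_s
\end{equation}
for a suitable $c_H>0$. With $\tau_k\omega=\omega(k+\cdot)-\omega(k)$ and
$\omega^\lambda=\sqrt\lambda\,\omega(\cdot/\lambda)$, we have $B_t(\tau_k\omega)=B_{k+t}(\omega)-B_k(\omega)$
and $B_t(\omega^\lambda)=\lambda^HB_{t/\lambda}(\omega)$.

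Fix $\e\in(0,1)$. A smooth function $h$ that vanishes near $0$ and equals $1$ on $[\e,1]$ belongs to the
Cameron--Martin space of fractional Brownian motion on $[0,1]$, see \cite{DU}. Hence, for every
$z\in\R^2$, the restrictions of $B$ and $z+B$ to $[\e,1]$ have equivalent laws. More precisely, if $\Psi$
is a measurable functional of the path on $[\e,1]$, then $E|\Psi(B)|=E[|\Psi(z+B)|\,\mathcal E_z]$ with
$E[\mathcal E_z^2]=\exp(|z|^2\|h\|^2)$. Applying the Cauchy--Schwarz inequality and integrating over
$|z|\le1$, we get
\begin{equation}\label{CM}
E|\Psi(B)|\le c_\e\Big(\int_{\R^2}E\big[\Psi(z+B)^2\big]dz\Big)^{1/2}.
\end{equation}

\subsection{Local time}\label{loc}

Assume $H<\frac12$, and let $p_\delta$ be the density of $\mathcal N(0,\delta I_2)$. For every $z\in\R^2$
and every compact interval $I\subset[0,\infty)$, the integrals $\int_Ip_\delta(B_t-z)dt$ converge in
$L^2(\Omega)$ as $\delta\to0$. Their limit $L_I(z)$ has a version that is a density of the occupation
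measure of $B$ on $I$ and belongs to $L^2(dz\otimes P)$, see \cite{GH,Pitt}. We write $L=L_{[0,1]}$.
Notice that
\[
E[L_{[0,t]}(z)]\le E[L_{[0,t]}(0)]=\frac{t^{1-2H}}{2\pi(1-2H)}.
\]
The event $\{L_{[0,t]}(0)>0\}$ increases with $t$ and its probability does not depend on $t$. It is thus
almost surely invariant under $S$, and $L(0)>0$ almost surely.

\section{Statements and proofs of the main results}

In both theorems, $Z$ is an arbitrary real random variable measurable with respect to $(B_t)_{t\geq0}$,
and $G,G_1,G_2,\ldots$ are independent $\mathcal N(0,1)$ variables, independent of $B$.

\begin{theorem}\label{th1}
Assume $H\in(\frac12,1)$. The constant $\sigma_H$ in (\ref{res1}) is positive and finite and, as
$t\to\infty$,
\[
\Big(Z,\frac{\theta_t}{\sqrt{\log t}}\Big)\law(Z,\sigma_HG).
\]
Moreover, $\Theta_n-\theta_n$ is almost surely bounded in $n$. For each fixed $z$, the difference between
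$\theta_t$ and the winding angle of $(B_s)_{1\le s\le t}$ around $z$ is almost surely bounded in $t$.
\end{theorem}

For $H<\frac12$, it is more informative to inscribe finer and finer polygons in a single path. We set
\[
\widetilde\Theta_n(z)=\sum_{i=1}^{n-1}\Arg\frac{B_{(i+1)/n}-z}{B_{i/n}-z},\qquad z\in\R^2 .
\]
By selfsimilarity $\widetilde\Theta_n(0)$ has the law of $\Theta_n$, so the next result implies
(\ref{res2}). Let $\overline X$ be the linear interpolation of $X$ between integer times, and put
\begin{equation}\label{kappa}
\kappa_H^2=-\pi\sum_{\ell\in\mathbb Z}\rho(\ell)\int_0^1\!\!\int_0^1
\log E\big[(\overline X_{|\ell|+t}-\overline X_s)^2\big]\,ds\,dt.
\end{equation}

\begin{theorem}\label{th2}
Assume $H\in(0,\frac12)$. The series (\ref{kappa}) converges absolutely and $\kappa_H^2>0$. For any
distinct points $z_1,\ldots,z_p\in\R^2$, as $n\to\infty$,
\[
\Big(Z,\,n^{H-\frac12}\widetilde\Theta_n(z_1),\ldots,n^{H-\frac12}\widetilde\Theta_n(z_p)\Big)\law
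\Big(Z,\,\kappa_H\sqrt{L(z_1)}\,G_1,\ldots,\kappa_H\sqrt{L(z_p)}\,G_p\Big).
\]
\end{theorem}

We first establish a series of lemmas. Lemmas \ref{chain} and \ref{area} serve for Theorem \ref{th1}, and
Lemmas \ref{square} to \ref{blocks} for Theorem \ref{th2}.

\begin{lemma}\label{chain}
Let $\Gamma=(x,y):[a,b]\to\R^2\setminus\{0\}$ be continuous, and set $\psi(x,y)=-\arctan(x/y)$. Let
$a=t_0<\cdots<t_N=b$ be a partition at whose points neither $x$ nor $y$ vanishes. If its mesh is small
enough, the winding angle of $\Gamma$ around $0$ equals
\[
\frac\pi2\sum_{k=0}^{N-1}\sgn x(t_k)\,\big(\sgn y(t_{k+1})-\sgn y(t_k)\big)+\psi(\Gamma(b))-\psi(\Gamma(a)).
\]
\end{lemma}

\begin{proof}
By compactness, if the mesh is small, each arc $\Gamma([t_k,t_{k+1}])$ lies in one of the half-planes
$\{y>0\}$, $\{y<0\}$, $\{x>0\}$, $\{x<0\}$. These carry continuous determinations of the argument which,
for $y\ne0$, are respectively
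\[
\tfrac\pi2+\psi,\qquad-\tfrac\pi2+\psi,\qquad\tfrac\pi2\sgn y+\psi,\qquad\pi-\tfrac\pi2\sgn y+\psi .
\]
In each of the four cases the formula holds for the arc. It remains to sum over $k$.
\end{proof}

\begin{lemma}\label{area}
Assume $H>\frac12$. The function $A=\arcsin r$ is absolutely continuous, with $A'\in L^2(\R)$. Set
$\xi_s=\sgn X_{e^s}$, $\eta_s=\sgn Y_{e^s}$ and, for integers $N\ge1$ and $j\ge0$,
\[
I_j(N)=\frac\pi2\sum_{k=0}^{N2^j-1}\xi_{k2^{-j}}\big(\eta_{(k+1)2^{-j}}-\eta_{k2^{-j}}\big).
\]
Then $\|\theta_{e^N}-I_j(N)\|_{L^2(\Omega)}\le\pi+c\sqrt N\,2^{-j(H-\frac12)}$, where $c$ depends only on $H$.
\end{lemma}

\begin{proof}
For $s>0$ we have $|r(s)|<1$ and
$r(s)=\frac12e^{-Hs}+\frac12e^{Hs}\big(1-(1-e^{-s})^{2H}\big)$. Thus $r$, $r'$ and $r''$ are
$O(e^{-(1-H)s})$ at infinity. As $s\downarrow0$, we have $1-r(s)\sim\frac12s^{2H}$, $r'(s)=O(s^{2H-1})$
and $r''(s)=O(s^{2H-2})$. Since
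\[
A'=\frac{r'}{(1-r^2)^{1/2}},\qquad A''=\frac{r''}{(1-r^2)^{1/2}}+\frac{r\,r'^2}{(1-r^2)^{3/2}},
\]
we obtain $|A'(s)|\le c|s|^{H-1}$ and $|A''(s)|\le c|s|^{H-2}$ for all $s\ne0$. As $A'$ decays
exponentially and $2H-2>-1$, the first assertion follows. We also get, for $h>0$ and $\ell\in\mathbb Z$,
\begin{equation}\label{dh}
d_h(\ell):=2A(\ell h)-A((\ell+1)h)-A((\ell-1)h),\qquad|d_h(\ell)|\le c\,h^H(1+|\ell|)^{H-2},
\end{equation}
by using the bound on $A'$ when $|\ell|\le1$ and the bound on $A''$ otherwise.

Sheppard's formula gives $E[\xi_s\xi_t]=E[\eta_s\eta_t]=\frac2\pi A(t-s)$. Hence the increments of $\xi$,
or of $\eta$, along the grid $h\mathbb Z$ have covariance $\frac2\pi d_h$. For $j\ge1$ and $h=2^{-j}$,
\[
I_j(N)-I_{j-1}(N)=\frac\pi2\sum_{k=0}^{N2^{j-1}-1}
\big(\xi_{(2k+1)h}-\xi_{2kh}\big)\big(\eta_{(2k+2)h}-\eta_{(2k+1)h}\big).
\]
Because $\xi$ and $\eta$ are independent, the second moment of this sum is
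$\sum_{k,l}d_h(2k-2l)^2\le cNh^{2H-1}$. So $I_j(N)$ has a limit $I(N)$ in $L^2$ as $j\to\infty$, with
$\|I(N)-I_j(N)\|_{L^2}\le c\sqrt N2^{-j(H-\frac12)}$. By Lemma \ref{chain}, almost surely
$|\theta_{e^N}-I_j(N)|\le\pi$ for all large $j$. Therefore $|\theta_{e^N}-I(N)|\le\pi$.
\end{proof}

From here until the end of Lemma \ref{blocks}, we assume $H<\frac12$. The exact formula in the next proof
is a Gaussian average of the classical expression of the integral of a squared winding number as a double
integral along the curve; compare Banchoff and Pohl \cite{BP}.

\begin{lemma}\label{square}
Set $Q_n=\int_{\R^2}E[\Phi_n(x+B_0,\ldots,x+B_n)^2]dx$. The series (\ref{kappa}) converges absolutely,
$\kappa_H^2>0$, and $Q_n/n\to\kappa_H^2$. Moreover,
\begin{equation}\label{tight}
E|\Theta_n|\le c\,n^{\frac12-H},\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge2$, and let $\Gamma=(\Gamma^1,\Gamma^2):[0,n+1]\to\R^2$ interpolate linearly the points
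$B_0,\ldots,B_n,B_0$. Let ${\rm Ind}(z)$ be the index of $\Gamma$ around $z$, so that
$\Phi_n(x+B_0,\ldots,x+B_n)=2\pi\,{\rm Ind}(-x)$. Green's formula, applied to the triangles
$B_0B_kB_{k+1}$ and summed, gives
\[
iu\int_{\R^2}{\rm Ind}(x_1,x_2)\,e^{iux_1}dx_1dx_2=\oint e^{iu\Gamma^1}d\Gamma^2,\qquad u\in\R .
\]
By Plancherel's theorem and rotation invariance,
\begin{equation}\label{planch}
Q_n=2\pi\int_0^\infty E\Big|\oint e^{iu\Gamma^1}d\Gamma^2\Big|^2\frac{du}u .
\end{equation}
Put $\gamma(s,t)=E[(\Gamma^1_t-\Gamma^1_s)^2]$ and $R(s,t)=E[\dot\Gamma^2_s\dot\Gamma^2_t]$. The
coordinates being independent, the expectation in (\ref{planch}) is $\iint e^{-u^2\gamma/2}R\,ds\,dt$.
Now $\iint R\,ds\,dt=0$ because $\Gamma$ is closed, and
$\int_0^\infty(e^{-u^2\gamma/2}-e^{-u^2/2})\frac{du}u=-\frac12\log\gamma$. Hence
\begin{equation}\label{Qn}
Q_n=-\pi\iint_{[0,n+1]^2}R(s,t)\log\gamma(s,t)\,ds\,dt .
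\end{equation}

Fubini's theorem is justified by the following bounds. On a cell $[k,k+1]\times[l,l+1]$ and for fixed
$t$, $\gamma$ is a nonnegative quadratic polynomial in $s$ with leading coefficient $1$ or $n^{2H}$.
Thus $\gamma\ge(s-s_0(t))^2$ for some $s_0(t)$, and the integral of $\log^-\gamma$ over the cell is at
most $c$. Also, $\gamma\le n^{2H}$ everywhere, and $\gamma\le(|k-l|+1)^{2H}$ if $k,l<n$.

Since $\sum_\ell|\rho(\ell)|\log(2+|\ell|)<\infty$, these bounds show that (\ref{kappa}) converges
absolutely. They also show that the cells with $k,l<n$, on which $R=\rho(k-l)$, contribute
$n\kappa_H^2+o(n)$ to (\ref{Qn}). The numbers $E[Y_n(Y_{k+1}-Y_k)]$, $0\le k<n$, are nonnegative with sum
$n^{2H}$, so the other cells contribute $O(n^{2H}\log n)=o(n)$. Thus $Q_n/n\to\kappa_H^2$.

To see that $\kappa_H^2>0$, set $e_k=\int_k^{k+1}e^{iu\Gamma^1_s}ds$, so that
$\oint e^{iu\Gamma^1}d\Gamma^2=\sum_{k<n}(e_k-e_n)(Y_{k+1}-Y_k)$. Conditioning on $X$ and using the lower
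bound on the spectral density recalled in Section 2, we get
\[
E\Big|\oint e^{iu\Gamma^1}d\Gamma^2\Big|^2\ge c\sum_{k=1}^{n-1}E|e_k-e_{k-1}|^2
=c\,(n-1)\,E\Big|\int_0^1\big(e^{ius(X_2-X_1)}-e^{-iusX_1}\big)ds\Big|^2 .
\]
The last expectation does not depend on $n$. It is positive for $u>0$, because $(X_1,X_2)$ has full
support. By (\ref{planch}), $Q_n\ge c(n-1)$.

Finally, let $n'=\lceil n/2\rceil$. The variable $\Theta_n-\Theta_{n'}$ differs by at most $\pi$ from
$\Phi_{n-n'}(B_{n'},\ldots,B_n)$, which has the law of $\Phi_{n-n'}(B_{n'/n},\ldots,B_1)$. By (\ref{CM})
with $\e=\frac12$, stationarity of the increments and scaling,
\[
E|\Theta_n-\Theta_{n'}|\le\pi+c\,(n^{-2H}Q_{n-n'})^{1/2}\le c\,n^{\frac12-H}.
\]
Iterating this bound and summing a geometric series gives (\ref{tight}).
\end{proof}

It is convenient to let the starting point vary. On $\R^2\times\Omega$, consider the $\sigma$-finite
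measure $\mu=dx\otimes P$, the $\sigma$-fields $\G_t=\mathcal B(\R^2)\otimes\F_t$, $t\ge0$, and the map
\[
T(x,\omega)=(x+B_1(\omega),\tau_1\omega).
\]
This map preserves $\mu$, and $T^k(x,\omega)=(x+B_k(\omega),\tau_k\omega)$. Since $B_1$ is
$\F_1$-measurable, $T^{-1}\G_t=\G_{t+1}$ up to null sets. Conditioning on $\G_t$ amounts to conditioning
on $\F_t$ with $x$ fixed. The next lemma provides, for the winding of a small loop, a decomposition of the
kind introduced by Gordin \cite{Gor}.

\begin{lemma}\label{gordin}
Fix $m\ge2$ and set $f(x,\omega)=\Phi_m(x+B_0,x+B_{1/m},\ldots,x+B_1)$. Then
\[
f=M+g-g\circ T,
\]
where $g,M\in L^2(\mu)$, $M$ is $\G_1$-measurable and $E[M|\G_0]=0$. Moreover, the number
$s_m=m^{H-\frac12}\|M\|_{L^2(\mu)}$ satisfies $|s_m-\kappa_H|\le\kappa_H\,m^{H-\frac12}$.
\end{lemma}

\begin{proof}
In this proof $c$ may depend on $m$. We have $f\in L^1(\mu)\cap L^2(\mu)$, by the boundedness and the
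support property of $\Phi_m$. Set $g_\ell=E[f\circ T^\ell|\G_0]$. We claim that, for large $\ell$,
\begin{equation}\label{decay}
\|g_\ell\|_{L^2(\mu)}\le c\,\ell^{-1-H}.
\end{equation}

Write $f\circ T^\ell=\varphi(x+B_\ell,D)$, where
\[
\varphi(z,d)=\Phi_m(z,z+d_1,\ldots,z+d_m),\qquad D=(B_{\ell+i/m}-B_\ell)_{1\le i\le m}\in(\R^2)^m .
\]
Split $D=\overline D+\widetilde D$ and $B_\ell=\overline B+\widetilde B$, where the bars denote
conditional expectations given $\F_0$. The pair $(\widetilde B,\widetilde D)$ is Gaussian and independent
of $\F_0$. By (\ref{mvn}), each coordinate of $\overline D$ has variance at most
\begin{equation}\label{pred}
c\int_0^\infty(\ell+s)^{2H-3}ds=c\,\ell^{2H-2}.
\end{equation}
Hence the covariance matrix of $\widetilde D$ tends, as $\ell\to\infty$, to that of
$(B_{i/m})_{1\le i\le m}$, which is invertible. The covariances between $\widetilde B$ and $\widetilde D$
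are bounded. Indeed $|E[X_\ell(X_{\ell+t}-X_\ell)]|\le1$ for $t\in[0,1]$, while the covariances between
$\overline B$ and $\overline D$ are $O(\ell^{H}\ell^{H-1})$. Each coordinate of $\widetilde B$ has variance
$c_H^2\ell^{2H}/(2H)$. Gaussian regression therefore gives, for large $\ell$,
\[
\widetilde B=\beta(\widetilde D)+U,\qquad\beta(d)=\sum_{i=1}^m\beta_id_i,
\]
where the real numbers $\beta_i$ are bounded in $\ell$, and $U\sim\mathcal N(0,b_\ell^2I_2)$ is
independent of $\widetilde D$ and $\F_0$, with $b_\ell\ge c\,\ell^H$.

Since $B_\ell=\overline B-\beta(\overline D)+\beta(D)+U$, the Fourier transform of $g_\ell$ in the
variable $x$ satisfies
\[
|\widehat g_\ell(\zeta)|=e^{-b_\ell^2|\zeta|^2/2}\,|\chi(\zeta,\overline D)|,\qquad
\chi(\zeta,v)=\int_{\R^{2m}}\int_{\R^2}e^{i\zeta\cdot(\beta(y)-z)}\varphi(z,y)\,q(y-v)\,dz\,dy,
\]
with $q$ the density of $\widetilde D$. The function $\varphi$ is bounded and vanishes for $|z|>|y|$.
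Differentiating under the integral sign, we see that the second derivatives
$\nabla_\zeta\nabla_v\chi$ and $\nabla_v^2\chi$ are bounded by $c(1+|v|)^3$, uniformly in $\zeta$ and in
large $\ell$.

We now use the symmetries of $\Phi_m$. Apply to $z,y_1,\ldots,y_m$ the reflection in a line through $0$
and $\zeta$. This preserves $q(y)$ and the exponential, and changes the sign of $\varphi$. Thus
$\chi(\zeta,0)=0$ for all $\zeta$. The rotation of angle $\pi$ shows that $\chi(0,-v)=\chi(0,v)$, whence
$\nabla_v\chi(0,0)=0$. It follows that
\[
|\chi(\zeta,v)|\le|v|\sup_{0\le t\le1}|\nabla_v\chi(\zeta,tv)|\le c\,|v|\,(|\zeta|+|v|)(1+|v|)^3 .
\]
By Plancherel's theorem, (\ref{pred}) and the equivalence of Gaussian moments,
\[
\|g_\ell\|^2_{L^2(\mu)}\le c\int_{\R^2}e^{-b_\ell^2|\zeta|^2}\big(\ell^{2H-2}|\zeta|^2+\ell^{4H-4}\big)d\zeta
\le c\,\big(\ell^{-2-2H}+\ell^{2H-4}\big).
\]
As $H<\frac12$, this proves (\ref{decay}).

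Thus $g=\sum_{\ell\ge0}g_\ell$ converges in $L^2(\mu)$. Set $M=f+g\circ T-g$. It is $\G_1$-measurable.
Since $g_\ell\circ T=E[f\circ T^{\ell+1}|\G_1]$, we have $E[M|\G_0]=g_0+\sum_{\ell\ge1}g_\ell-g=0$.

The functions $M\circ T^k$ are orthogonal, so
$N^{-1/2}\|\sum_{k<N}f\circ T^k\|_{L^2(\mu)}\to\|M\|_{L^2(\mu)}$. On the other hand, (\ref{loops}) with
$z_i=x+B_{i/m}$ gives, after scaling,
\[
\bigg|\,\Big\|\sum_{k<N}f\circ T^k\Big\|_{L^2(\mu)}-m^{-H}\sqrt{Q_{mN}}\,\bigg|\le\sqrt{Q_N}.
\]
Dividing by $m^{\frac12-H}\sqrt N$ and using Lemma \ref{square}, we obtain the bound on $s_m$.
\end{proof}

For a function $w$ on $\R^2\times\Omega$, a real $\lambda>0$ and an integer $k\ge0$, we write
\begin{equation}\label{rescale}
w_{\lambda,k}(z,\omega)=(w\circ T^k)(\lambda^Hz,\omega^\lambda)
=w\big(\lambda^H(z+B_{k/\lambda}),\tau_k\omega^\lambda\big),\qquad
\int|w_{\lambda,k}|\,d\mu=\lambda^{-2H}\int|w|\,d\mu .
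\end{equation}
Given $\e\in(0,1)$, we let $\mathcal K_\lambda$ be the set of integers $k$ with
$\e\lambda\le k\le\lambda-1$.

\begin{lemma}\label{lln}
Let $w\in L^1(\mu)$, and let $\nu$ be a probability measure on $\R^2$ with a bounded density. Then, as
$\lambda\to\infty$,
\[
\lambda^{2H-1}\sum_{k\in\mathcal K_\lambda}w_{\lambda,k}(z,\omega)\longrightarrow
L_{[\e,1]}(-z)\int w\,d\mu\qquad\mbox{in }L^1(\nu\otimes P).
\]
\end{lemma}

\begin{proof}
By (\ref{rescale}), both sides are linear maps from $L^1(\mu)$ to $L^1(\nu\otimes P)$ whose norms are
bounded uniformly in $\lambda$. It is thus enough to treat a total family of functions $w$. We take
$w=\phi(x)\Lambda(\omega)$, with $\phi$ smooth and compactly supported and
$\Lambda=\exp(i\int a\cdot dW)$ for a compactly supported step function $a$. We prove convergence in
$L^2(dz\otimes P)$, which is stronger.

The Fourier transform in $z$ of the left-hand side is
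\[
F_\lambda(\zeta)=\widehat\phi(\lambda^{-H}\zeta)\,\frac1\lambda\sum_{k\in\mathcal K_\lambda}
e^{i\zeta\cdot B_{k/\lambda}}\Lambda_k,\qquad\Lambda_k=\Lambda(\tau_k\omega^\lambda),
\]
and that of the right-hand side is $F(\zeta)=\widehat\phi(0)E[\Lambda]\int_\e^1e^{i\zeta\cdot B_t}dt$. The
sequence $(\Lambda_k)$ is bounded and stationary, with a finite range of dependence, and its law does not
depend on $\lambda$. Approximate $B$ uniformly by a step function on a fixed partition of $[\e,1]$, and
apply the law of large numbers to $(\Lambda_k)$ on each piece. This shows that
$F_\lambda(\zeta)\to F(\zeta)$ in probability for each $\zeta$. By bounded convergence,
$\int_{|\zeta|\le R}E|F_\lambda-F|^2d\zeta\to0$ for every $R$.

It remains to control large frequencies. From
${\rm Var}(U+U')\ge\frac12{\rm Var}\,U-{\rm Var}\,U'$ and the form of the Gaussian characteristic
function, we get
\[
\Big|E\big[e^{i\zeta\cdot(B_{k/\lambda}-B_{l/\lambda})}\Lambda_k\overline{\Lambda_l}\,\big]\Big|
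\le c\exp\Big(-\tfrac14|\zeta|^2\big|\tfrac{k-l}\lambda\big|^{2H}\Big).
\]
Separating the terms $k=l$ from the others,
\[
E|F_\lambda(\zeta)|^2\le\frac1\lambda|\widehat\phi(\lambda^{-H}\zeta)|^2+c\int_0^1e^{-|\zeta|^2t^{2H}/4}dt .
\]
The integral of the first term over $\R^2$ is $O(\lambda^{2H-1})$, which tends to $0$. The second term
does not depend on $\lambda$, and is integrable over $\R^2$ because $\int_0^1t^{-2H}dt<\infty$.
Plancherel's theorem ends the proof.
\end{proof}

The following lemma plays here the role that \cite[Lemma 7]{EN} plays for the bridge. For adapted
integrands, results of this kind go back to Rootz\'en \cite{Roo}; we include the short proof.

\begin{lemma}\label{fresh}
Consider the filtration generated by $(W_t)_{t\in[0,1]}$ and by an initial $\sigma$-field independent of
it. Let $K^n$ be progressively measurable $\R^2$-valued processes such that, in probability,
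\[
\int_0^1|K^n_t|^2dt\to V<\infty\qquad\mbox{and}\qquad\int_0^1|K^n_t|\,dt\to0 .
\]
Then $E[\Xi\exp(i\int_0^1K^n\cdot dW)]\to E[\Xi e^{-V/2}]$ for every integrable random variable $\Xi$.
\end{lemma}

\begin{proof}
Fix $R>0$, and set $\widetilde K^n_t=K^n_t\,{\bf 1}\{\int_0^t|K^n_s|^2ds<R\}$ and
\[
\mathcal E^n_t=\exp\Big(i\int_0^t\widetilde K^n\cdot dW+\frac12\int_0^t|\widetilde K^n_s|^2ds\Big)
=1+i\int_0^t\mathcal E^n\widetilde K^n\cdot dW .
\]
Then $|\mathcal E^n_t|\le e^{R/2}$. Suppose that $\Xi=\Xi_0+\int_0^1J\cdot dW$, with $\Xi_0\in L^2$
measurable at time $0$ and $J$ progressively measurable and bounded. By the It\^o isometry,
$|E[\Xi(\mathcal E^n_1-1)]|\le cE\int_0^1|\widetilde K^n_t|dt$. This tends to $0$, since the integral is
at most $\sqrt R$. Such variables $\Xi$ are dense among the square integrable variables measurable at
time $1$, so $\mathcal E^n_1\to1$ weakly in $L^2$.

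Now let $\Xi$ be bounded, and test this weak convergence against $\Xi e^{-V/2}{\bf 1}_{\{V<R\}}$. On
$\{V<R\}$, the difference $\mathcal E^n_1e^{-V/2}-\exp(i\int_0^1K^n\cdot dW)$ is bounded and tends to $0$
in probability. So the conclusion holds for $\Xi{\bf 1}_{\{V<R\}}$. These variables are dense in $L^1$.
\end{proof}

\begin{lemma}\label{blocks}
Fix $m\ge2$, $\e\in(0,1)$, distinct points $z_1,\ldots,z_p$ and real numbers $a_1,\ldots,a_p$. For a
continuous path $\Gamma$ on $[\e,1]$, set
\[
\Sigma_n(\Gamma)=n^{H-\frac12}\sum_{j=1}^pa_j\sum_{k\in\mathcal K_{n/m}}
\Phi_m\big(\Gamma_{km/n}-z_j,\Gamma_{(km+1)/n}-z_j,\ldots,\Gamma_{(k+1)m/n}-z_j\big).
\]
Then, for every integrable $\Xi$, as $n\to\infty$,
\[
E\big[\Xi e^{i\Sigma_n(B)}\big]\to E\Big[\Xi\exp\Big(-\frac{s_m^2}2\sum_{j=1}^pa_j^2L_{[\e,1]}(z_j)\Big)\Big].
\]
\end{lemma}

\begin{proof}
1. We first start the path from a random point. Let $\nu=\mathcal N(0,I_2)$, and work under
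$\nu(dz)\otimes P$ with the filtration $(\G_t)$. Put $\lambda=n/m$. With $f$ as in Lemma \ref{gordin},
\[
\Sigma_n(z+B)=n^{H-\frac12}\sum_{j=1}^pa_j\sum_{k\in\mathcal K_\lambda}f_{\lambda,k}(z-z_j,\omega).
\]
Insert $f=M+g-g\circ T$. The terms involving $g$ telescope, and what remains of them tends to $0$ in
$L^2$, by (\ref{rescale}) applied to $g^2$. By It\^o's representation theorem, $M=\int_0^1J\cdot dW$ for a
$(\G_t)$-progressive process $J$, and $w=\int_0^1|J_t|^2dt$ satisfies $\int w\,d\mu=\|M\|^2_{L^2(\mu)}$.
Shifting and rescaling this representation, we obtain
\[
\Sigma_n(z+B)=\sum_{j=1}^pa_j\int_0^1K^{n,j}\cdot dW+o(1)\qquad\mbox{in probability}.
\]
Here $K^{n,j}$ is progressive, vanishes outside the intervals $[\frac k\lambda,\frac{k+1}\lambda]$ with
$k\in\mathcal K_\lambda$, and on these intervals satisfies
\[
\int_{k/\lambda}^{(k+1)/\lambda}|K^{n,j}_t|^2dt=n^{2H-1}w_{\lambda,k}(z-z_j,\omega).
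\]
By Lemma \ref{lln}, $\int_0^1|K^{n,j}_t|^2dt\to s_m^2L_{[\e,1]}(z_j-z)$ in probability.

Next, $K^{n,j}$ concentrates on the times at which $z+B$ is close to $z_j$. For $\delta>0$, let
$O_j^\delta=\{t\in[0,1]:|z+B_t-z_j|\le\delta\}$. For every $R>0$, the uniform continuity of $B$ implies
that, almost surely for all large $n$,
\[
\int_{[0,1]\setminus O_j^\delta}|K^{n,j}_t|^2dt\le
n^{2H-1}\sum_{k\in\mathcal K_\lambda}\big(w{\bf 1}_{\{|x|>R\}}\big)_{\lambda,k}(z-z_j,\omega).
\]
By (\ref{rescale}), the right-hand side has expectation at most $c\int_{\{|x|>R\}}w\,d\mu$. As $R$ is
arbitrary, the left-hand side tends to $0$ in probability. The sets $O_1^\delta,\ldots,O_p^\delta$ are
disjoint for small $\delta$, and their Lebesgue measures tend to $0$ almost surely as $\delta\to0$. The
Cauchy--Schwarz inequality then shows that, in probability,
\[
\int_0^1K^{n,j}_t\cdot K^{n,j'}_tdt\to0\quad(j\ne j')\qquad\mbox{and}\qquad\int_0^1|K^{n,j}_t|\,dt\to0 .
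\]
Lemma \ref{fresh}, applied to $\sum_ja_jK^{n,j}$, gives the conclusion with $z+B$ in place of $B$, for
every $\Xi\in L^1(\nu\otimes P)$.

2. Let $P_0$ and $P_\nu$ be the laws on $C([\e,1],\R^2)$ of $B$ and of $z+B$. By Section \ref{shift}, $P_0$
has a density $\Delta$ with respect to $P_\nu$. The local time of the path at $z_j$ is the limit of
$\int_\e^1p_\delta(\Gamma_t-z_j)dt$ in $P_\nu$-probability, hence in $P_0$-probability. It is thus given by
the same functional of the path under both laws. By conditioning, we may assume that $\Xi=\Psi(B)$ for a
functional $\Psi$ of the path on $[\e,1]$. It now suffices to apply point 1 to the integrable variable
$(\Psi\Delta)(z+B)$.
\end{proof}

With these lemmas at hand, we turn to the two theorems.

\begin{proof}[Proof of Theorem \ref{th1}]
We have $\sigma_H^2=\int_\R A'(s)^2ds$. This is finite by Lemma \ref{area}, and positive because $A$ is
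not constant. Fix $j$ and $h=2^{-j}$. The $k$th summand of $I_j(N)$ is a bounded centered function of the
values of the Lamperti transform at times $kh$ and $(k+1)h$, and $r$ decays exponentially. By (\ref{BM}),
$I_j(N)/\sqrt N$ converges in law, as $N\to\infty$, to a centered Gaussian variable of variance
\[
\frac1h\sum_{\ell\in\mathbb Z}A(\ell h)\,d_h(\ell)=\frac1h\sum_{\ell\in\mathbb Z}\big(A((\ell+1)h)-A(\ell h)\big)^2,
\]
with $d_h$ as in (\ref{dh}). The right-hand side is the squared norm of the orthogonal projection of $A'$,
in $L^2(\R)$, on the functions that are constant on each $[\ell h,(\ell+1)h)$. It therefore tends to
$\sigma_H^2$ as $j\to\infty$. Together with the bound of Lemma \ref{area}, this gives
$\theta_{e^N}/\sqrt N\law\sigma_HG$. By scaling, the law of the finite random variable
$\sup_{e^N\le t\le e^{N+1}}|\theta_t-\theta_{e^N}|$ does not depend on $N$. Hence
$F_t:=\theta_t/\sqrt{\log t}\law\sigma_HG$.

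For the joint convergence, we use an argument of Eagleson \cite{Eag}. For fixed $k$, the variables
$\theta_t\circ S^k-\theta_t=(\theta_{e^kt}-\theta_t)-\theta_{e^k}$ are tight in $t$, so
$F_t\circ S^k-F_t\to0$ in probability. As $S$ preserves the law of $B$, we get, for every bounded
functional $\Xi$ of $B$, every $u\in\R$ and every $q\ge1$,
\[
E\big[\Xi e^{iuF_t}\big]=E\Big[\frac1q\sum_{k=1}^q(\Xi\circ S^k)\,e^{iuF_t}\Big]+o(1)\qquad\mbox{as }t\to\infty .
\]
By the ergodic theorem, the average tends to $E[\Xi]$ in $L^1$ as $q\to\infty$. Thus
$E[\Xi e^{iuF_t}]\to E[\Xi]e^{-u^2\sigma_H^2/2}$, and it suffices to take $\Xi=e^{ivZ}$, $v\in\R$.

Finally, $P(|B_k|\le2\log k)\le2k^{-2H}\log^2k$ is summable. So is
$P(\sup_{k\le t\le k+1}|B_t-B_k|>\log k)$, by Fernique's theorem. Almost surely, for all large $k$, the
arc $B([k,k+1])$ and its chord thus lie in a common disc at distance at least $\log k$ from the origin.
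They have the same winding angle, so $\Theta_n-\theta_n$ is eventually constant. Moreover
$|B_t|\to\infty$, so $(B_t-z)/B_t\to1$, and a continuous determination of the argument of this ratio on
$[1,\infty)$ is bounded. This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The assertions on $\kappa_H$ are part of Lemma \ref{square}. Fix $a_1,\ldots,a_p\in\R$ and set
$F_n=n^{H-\frac12}\sum_ja_j\widetilde\Theta_n(z_j)$. We must show that, for every bounded $\Xi$,
\begin{equation}\label{goal}
E\big[\Xi e^{iF_n}\big]\to E\Big[\Xi\exp\Big(-\frac{\kappa_H^2}2\sum_{j=1}^pa_j^2L(z_j)\Big)\Big].
\end{equation}
Fix $\e\in(0,\frac12)$ and $m\ge2$. For large $n$, put $\lambda=n/m$, $k_0=\lceil\e\lambda\rceil$ and
$k_1=\lfloor\lambda\rfloor$, so that $\mathcal K_\lambda=\{k_0,\ldots,k_1-1\}$. Cut the sum defining
$\widetilde\Theta_n(z_j)$ at the indices $mk_0$ and $mk_1$, and apply (\ref{loops}) to the middle part.
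Almost surely,
\[
F_n=\Sigma_n(B)+n^{H-\frac12}\sum_{j=1}^pa_j\big(R^1_{n,j}+R^2_{n,j}+R^3_{n,j}\big),
\]
where
\[
R^1_{n,j}=\sum_{i=1}^{mk_0-1}\Arg\frac{B_{(i+1)/n}-z_j}{B_{i/n}-z_j},\qquad
R^2_{n,j}=\Phi_{k_1-k_0}\big(B_{k_0/\lambda}-z_j,\ldots,B_{k_1/\lambda}-z_j\big).
\]
The term $R^3_{n,j}$ collects the angle of one chord and fewer than $m$ final summands, so
$|R^3_{n,j}|\le m\pi$.

If $z_j=0$, then $R^1_{n,j}$ has the law of $\Theta_{mk_0}$, and (\ref{tight}) gives
$E|R^1_{n,j}|\le c(\e n+m)^{\frac12-H}$. If $z_j\ne0$ and $n$ is large, then $|R^1_{n,j}|\le\pi$ on the
event $\{\sup_{t\le2\e}|B_t|<|z_j|\}$. Next, by (\ref{CM}) and Lemma \ref{square},
\[
E|R^2_{n,j}|\le c_\e\big(\lambda^{-2H}Q_{k_1-k_0}\big)^{1/2}\le c_\e\,(n/m)^{\frac12-H}.
\]
Let $\delta_0=\min\{|z_j|:z_j\ne0\}$, with $\min\emptyset=\infty$. We have shown that
\[
\limsup_{n\to\infty}E\big|e^{iF_n}-e^{i\Sigma_n(B)}\big|\le
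c\,\e^{\frac12-H}+2P\Big(\sup_{t\le2\e}|B_t|\ge\delta_0\Big)+c_\e\,m^{H-\frac12},
\]
where $c$ depends on neither $\e$ nor $m$, and $c_\e$ does not depend on $m$. Lemma \ref{blocks} gives the
limit of $E[\Xi e^{i\Sigma_n(B)}]$. We now let $m\to\infty$, so that $s_m\to\kappa_H$ by Lemma
\ref{gordin}. We then let $\e\to0$, so that $L_{[\e,1]}(z_j)\to L(z_j)$ in $L^1$ by Section \ref{loc}.
This yields (\ref{goal}).
\end{proof}

\end{document}
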